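\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{main}{Main Theorem}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\PP}{{\mathbf P}^1}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}

\begin{document}

\begin{center}
\Large\sc
Monodromy of regular elliptic surfaces\\ from two Milnor lattices\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

L\"onne showed that the monodromy group of a minimal elliptic surface with
$p_g>q=0$ consists of all isometries of the intersection lattice which fix the
canonical class and have real spinor norm one. We give a short proof. Sliding
the multiple fibres towards either of two cusp fibres produces two Milnor
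lattices of vanishing cycles. Their reflections already generate the
spinor norm one stabilizer of the fibre class. Neither the theory of complete
vanishing lattices nor gauge theory is used.

\section*{Introduction}

For a compact complex surface $X$ let $L_X$ be the unimodular lattice
$H_2(X,\ZZ)/\text{torsion}$. The isometries of real spinor norm one, i.e.\
those preserving the orientation of maximal positive definite subspaces, form a
group $O'(L_X)$, and we write $O'_v(L_X)$ for the stabilizer in it of a class
$v$. A family is a smooth proper holomorphic map to a connected reduced complex
space. As in \cite{reg}, families may be glued along a common member.

Ebeling \cite{eb} computed monodromy groups of singularities and of complete
intersections by his theory of complete vanishing lattices. Friedman and Morgan
\cite{fm} and L\"onne \cite{diff} applied this theory to diffeomorphisms of
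elliptic surfaces. L\"onne then determined the monodromy of elliptic surfaces,
first in the regular case \cite{reg} and, building on it, in the irregular case
\cite{irr}. The proof in \cite{reg} starts from the Milnor fibre complementary
to a section and a cusp fibre. Further vanishing cycles come from separate
degenerations, constructed for each multiple fibre, for the general fibre, and
for $K3$ surfaces. Ebeling's criterion then bounds the group from below, and
Seiberg--Witten theory bounds it from above.

We take from \cite{reg} the Milnor fibre, the logarithmic transformations near
the cusp fibre, the reduction to one surface in each deformation class, and the
idea of using two fibrations on a $K3$ surface. What is new is to use the Milnor
fibre \emph{twice} in the same surface. The two copies contain tori whose
difference is the primitive fibre class, and this makes all the further
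degenerations unnecessary. The algebra then reduces to three elementary lemmas
on Eichler transformations, which are known in substance and are proved here in
full. The upper bound follows by a standard argument from Hodge theory. Beyond
textbook facts we quote only the classical description of the Milnor lattice of
a Brieskorn--Pham singularity and the deformation classification of elliptic
surfaces.

There are three sections. The first constructs one family for each deformation
class, the second finds the two Milnor lattices, and the third computes the
group they generate and completes the proof of L\"onne's theorem:

\begin{main}
Let $X$ be a minimal elliptic surface with $p_g>0$, $q=0$ and canonical class
$k$. Then $O'_k(L_X)$ is generated by the monodromies of suitable families of
elliptic surfaces containing $X$, and it contains the monodromy of every family
containing $X$.
\end{main}

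\section*{Families of elliptic surfaces as logarithmic transforms}

Fix $d\geq2$ and positive integers $\mu=m_1,\dots,m_n$ with $n\geq1$. A surface
without multiple fibres corresponds to $n=m_1=1$.

Polynomials $A,B$ of degrees at most $4d,6d$ define a Weierstrass fibration
$$
W\to\PP,\qquad y^2=x^3+A(t)x+B(t).
$$
Choose distinct points $c_1,\dots,c_n\in\CC$ with smooth fibres, and primitive
classes $\lambda_i\in H_1(W_{c_i},\ZZ)$. We recall the logarithmic
transformation with these data, cf.\ \cite[V.13]{bhpv}. Near $c_i$ write
$W_t=\CC/\Pi_t$, where $\Pi_t$ is the period lattice of $dx/y$, and regard
$\lambda_i$ as a period $\lambda_i(t)$. Pull back by $t=c_i+s^{m_i}$, divide by
the free action
$(s,\zeta)\mapsto(\exp(2\pi\sqrt{-1}/m_i)\,s,\ \zeta+\lambda_i/m_i)$,
and glue the quotient to $W\setminus W_{c_i}$ by
$$
(s,\zeta)\mapsto
\Big(c_i+s^{m_i},\ \zeta-\frac{\lambda_i}{2\pi\sqrt{-1}}\log s\Big).
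$$
This replaces $W_{c_i}$ by a fibre of multiplicity $m_i$. Let $\gamma_i$ be a
small positive circle around $c_i$, lifted to the zero section. By the gluing
formula the disc $\zeta=0$ has boundary $m_i\gamma_i-\lambda_i$. Hence
\begin{equation}\label{rel}
m_i\gamma_i\ \text{ is homologous to }\ \lambda_i\ \text{ near the new fibre.}
\end{equation}

The data $(A,B,c_i,\lambda_i)$ with $W$ smooth form a complex manifold $S$, an
unramified cover of a Zariski open set in an affine space. The formulas are
holomorphic in the data, so they define a family over $S$. Its members are
minimal elliptic surfaces with Euler number $12d$, $q=0$, $p_g=d-1$ and
multiplicities $\mu$. Their lattices have signature $(2d-1,10d-1)$.

We single out one member. From now on $W$ is the smooth surface
$$
y^2=x^3+B(t),\qquad B(t)=(t-1)(t-2)\cdots(t-6d),
$$
whose singular fibres are cusp fibres over $1,\dots,6d$. On the annulus
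$R=\{6<|t|<7\}$ the function $B$ has a holomorphic sixth root. It identifies
$W|_R$ with $R\times C$, where $C$ is the elliptic curve $y^2=x^3+1$. Let
$\alpha,\beta$ be an oriented basis of $H_1(C,\ZZ)$. Put
$m=\operatorname{lcm}(m_1,\dots,m_n)$ and choose integers $r_i$ with
$\sum r_i/m_i=1/m$. Take distinct real points $c_i$ and classes $\lambda_i$ with
$$
6\tfrac13<c_i<6\tfrac23,\qquad \lambda_i=r_i\alpha+\beta .
$$
Let $X_\mu$ be the resulting surface, $L$ its lattice, $f\in L$ the class of a
general fibre, and $\G\subset O(L)$ the monodromy group of the family over the
component of $S$ containing these data.

\begin{lemma}\label{prim}
The class $e=f/m$ is a primitive element of $L$.
\end{lemma}

\proof
The reduced fibre over $c_i$ has class $f/m_i$, so $e=\sum r_if/m_i$ lies in
$L$. Take $m$ copies of the zero section with the discs bounded by the
$\gamma_i$ removed. By (\ref{rel}), $m\gamma_i$ is homologous to
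$(m/m_i)\lambda_i$. This cycle bounds over an arc leading to a cusp fibre, since
a cusp fibre is simply connected. So our chain can be closed up by chains which
miss a general fibre. The resulting cycle has intersection number $m$ with $f$,
hence $1$ with $e$.
\qed

\section*{Vanishing cycles on both sides of the multiple fibres}

A root is a class $v$ with $v^2=-2$. Its reflection is $s_v(x)=x+(x.v)v$.

Consider the affine surfaces
\begin{equation}\label{unf}
y^2=x^3+\varepsilon x+P(\tau),
\end{equation}
where $\varepsilon\in\CC$ and $P$ has degree $6d-1$ and a fixed leading
coefficient. They deform the Brieskorn--Pham singularity with exponents
$2,3,6d-1$ by terms of lower weight, and they include a Morsification. Thus each
smooth member $M$ is an open Milnor fibre. By Pham and Gabrielov
\cite{ph,ga}, see also \cite[\S2]{agv}, $H_2(M,\ZZ)$ has a basis of roots
$a_j,b_j$, $1\leq j\leq 6d-2$, each of which is the vanishing cycle of a path to
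a member with a single node, such that
\begin{equation}\label{pham}
a_j.a_{j+1}=b_j.b_{j+1}=a_j.b_j=1,\qquad a_j.b_{j+1}=-1,
\end{equation}
and all other pairs of distinct basis elements are orthogonal. We call it a Pham
basis. The lattice is unimodular because the exponents are pairwise coprime
\cite{br}.

For $z\in\{6,7\}$ let $M_z$ be obtained from $W$ by removing the zero section
and all fibres over the disc $|t-z|\leq\frac23$. Both discs contain all the
$c_i$, so $M_6$ and $M_7$ are open subsets of $X_\mu$. Let $\La_z\subset L$ be
the image of $H_2(M_z,\ZZ)$.

\begin{prop}\label{milnor}
For $z=6,7$ the lattice $\La_z$ is even and unimodular of signature
$(2d-2,10d-2)$, and $e^\perp=\La_z\oplus\ZZ e$. It has a Pham basis whose
reflections belong to $\G$.
\end{prop}

\proof
In the coordinate $\tau=1/(t-z)$, the complement $M$ in $W$ of the zero section
and the fibre over $z$ is the member of (\ref{unf}) with $\varepsilon=0$ and
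$P=\tau^{6d}B(z+1/\tau)$. Its singular fibres lie over $|\tau|\leq1$, so the
inclusion of $M_z=M\cap\{|\tau|<\frac32\}$ is a homotopy equivalence. Being
unimodular, $H_2(M_z,\ZZ)$ embeds in $L$ as an orthogonal summand. The
complement has rank two and contains the primitive isotropic class $e$. This
gives the first sentence.

Let $v$ belong to a Pham basis, and let $K$ be a closed ball of parameters
$(\varepsilon,P)$ with the path of $v$ in its interior. Choose $\rho>\frac32$ so
large that the vanishing spheres along this path lie over $|\tau|<\rho$, and
that this disc contains the zeros of $4\varepsilon^3+27P^2$ for all parameters
in $K$. This is possible since the leading coefficient of $P$ is fixed.

First slide the $c_i$ along the real axis towards $z$ until $|\tau(c_i)|>\rho$.
This is a path in $S$ along which $M_z$ is unchanged. Then keep the $c_i$ fixed
and let $(\varepsilon,P)$ vary in $K$. The fibres over the $c_i$ stay smooth and
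$K$ is contractible, so the $\lambda_i$ and the logarithmic transformations
extend over $K$. They do not affect the part $|\tau|<\rho$. The Weierstrass
surfaces are smooth along the zero section, and also along the fibre $t=z$,
where the coefficient $(t-z)^{6d}P$ has a simple zero. The path of $v$ therefore
leads through $S$ to a compact surface with a single node and vanishing cycle
$v$. By the Picard--Lefschetz formula $s_v\in\G$.
\qed

The next observation is the key to the proof.

\begin{prop}\label{tori}
The class $e$ belongs to $\La_6+\La_7$.
\end{prop}

\proof
Let $\gamma_-$ and $\gamma_+$ be the circles $|t|=6\frac14$ and $|t|=6\frac34$.
Represent $\beta$ by a circle in $C$ which misses the origin. Then the torus
$\gamma_+\times\beta$ lies in $M_6$ and the torus $\gamma_-\times\beta$ lies in
$M_7$.

Lift $\gamma_\pm$ to the zero section. By (\ref{rel}) we have
$$
\gamma_+-\gamma_-=\sum\gamma_i=\sum\lambda_i/m_i
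$$
in the rational homology of $X_\mu|_R$. Translations by $C$ commute with the
logarithmic transformations, so $C$ acts on $X_\mu|_R$. Sweeping out this
relation by the action of the circle $\beta$ gives
$$
[\gamma_+\times\beta]-[\gamma_-\times\beta]
=\sum\frac{\lambda_i.\beta}{m_i}\,f=\sum\frac{r_i}{m_i}\,f=e .
$$
As $L$ is torsion free, this holds in $L$.
\qed

\section*{Monodromy groups}

Let $u$ be an isotropic vector of a nondegenerate lattice $N$, and let
$h\in u^\perp$ have even square. The Eichler transformation \cite{ei}
$$
E(u,h):\ x\mapsto x+(x.u)h-(x.h)u-\tfrac12h^2(x.u)u
$$
is an isometry fixing $u$. It lies in $O'(N)$, since scaling $h$ connects it to
the identity over $\RR$. For an isometry $g$, a root $v\in u^\perp$ and
$l\in\ZZ$, direct substitution gives
\begin{equation}\label{eich}
\begin{gathered}
E(u,h)E(u,h')=E(u,h+h'),\qquad gE(u,h)g^{-1}=E(gu,gh),\\
s_{v+lu}\,s_v=E(u,lv).
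\end{gathered}
\end{equation}
Call a set of roots connected if joining $v$ to $w$ whenever $v.w=\pm1$ yields a
connected graph. The following way of producing Eichler transformations is
familiar from the study of vanishing lattices, cf.\ \cite{eb},
\cite[II.5.9]{fm}.

\begin{lemma}\label{spread}
Let $\Delta\subset u^\perp$ be a connected set of roots. Suppose that a group
$G\subset O(N)$ contains their reflections, and also $s_{v+lu}$ for one
$v\in\Delta$. Then $E(u,lh)\in G$ for all $h$ in the span of $\Delta$.
\end{lemma}

\proof
By (\ref{eich}) the elements $h$ of the span with $E(u,lh)\in G$ form a subgroup
which contains $v$ and is stable under $s_w$ for $w\in\Delta$. If it contains
$v'$ and $v'.w=\pm1$, then it contains $w=\pm(s_wv'-v')$. So it contains
$\Delta$.
\qed

The next lemma goes back to Eichler \cite{ei} and Wall \cite{wa}, cf.\
\cite[3.4]{ghs}. We prove it by iterating the argument for Eichler's criterion
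given in \cite[3.3]{ghs}.

\begin{lemma}\label{gen}
Let $N$ be even and unimodular of signature $(n_+,n_-)$ with $n_\pm\geq2$. Let
$u$ be isotropic and $\sigma$ a root with $u.\sigma=1$. Then $s_\sigma$ and the
$E(u,h)$, $h\in u^\perp$, generate $O'(N)$.
\end{lemma}

\proof
Let $G\subset O'(N)$ be the group they generate. The vectors $u$ and
$u'=s_\sigma u=u+\sigma$ span a hyperbolic plane $U$, and $G$ contains all
$E(u',h)$. Since $U^\perp$ is even, unimodular and indefinite, there is an
orthogonal splitting $N=U\oplus V\oplus N_0$, where $V$ has an isotropic basis
$w,w'$ with $w.w'=1$. Identify
$$
\xi u+\xi'u'+\eta w+\eta'w'\quad\text{with}\quad
\begin{pmatrix}\eta&\xi\\-\xi'&\eta'\end{pmatrix}.
$$
The transformations $E(u,w),E(u,w'),E(u',w),E(u',w')$ fix $N_0$ and act as the
elementary row and column operations. So the group $G_0\subset G$ which they
generate can diagonalize any matrix, and thus move any vector of $N$ into
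$U^\perp$.

We reduce a given $g\in O'(N)$ by multiplying it on the left by elements of $G$.
Let $y_1,y_2,\dots$ be a basis of $N_0$, and suppose that $g$ fixes $y_i$ for
$i<j$. Put $y=y_j$ and let $y^*\in N_0$ be the corresponding vector of the dual
basis. Using $G_0$, arrange that $x=gy$ lies in $U^\perp$. Let $x^*$ be the
component of $gy^*$ in $U^\perp$. Then $x.x^*=y.y^*=1$ and $x^2=y^2$, whence
$$
x\ \xrightarrow{\ E(u,x^*)\ }\ x-u\ \xrightarrow{\ E(u',x-y)\ }\ y-u\
\xrightarrow{\ E(u,-y^*)\ }\ y .
$$
These three maps fix $y_i$ for $i<j$, as $x^*$, $x-y$ and $y^*$ are orthogonal
to it. By induction we may assume that $g$ is the identity on $N_0$.

Now $gw$ is a primitive matrix of determinant zero, so using $G_0$ we arrange
$gw=w$. Then $gw'=w'+h-\frac12h^2w=E(w,h)w'$ for some $h\in U$. Here
$E(w,h)\in G_0$, because $E(w,u)=E(u,-w)$ and likewise for $u'$. So we may also
assume $gw'=w'$. This leaves $g\in O'(U)=\{1,s_\sigma\}$.
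\qed

The case of Ebeling's results \cite{eb} that we need now follows quickly.

\begin{lemma}\label{phamgen}
The reflections in a Pham basis generate $O'(\La_z)$.
\end{lemma}

\proof
Let $G\subset O'(\La_z)$ be the group they generate, and put
$$
\theta=a_1+2a_2+2a_3+a_4+b_1+b_2-b_4,\qquad u=b_5-\theta .
$$
The reflections in $b_4,a_3,a_4,a_2,a_3,b_2,a_2,a_1$, applied in this order,
carry $\theta$ to $b_1$; each moves one coefficient one step towards zero. Hence
$G$ contains $s_\theta=s_{b_5-u}$. By (\ref{pham}), $u.b_6=1$ and $u$ is
orthogonal to all other basis elements. So these others span $u^\perp$, and
$u^2=0$. They form a connected set, since the $a_j$ form a chain and $b_j$ is
joined to $a_j$. By Lemma \ref{spread} the group $G$ contains all $E(u,h)$, and
Lemma \ref{gen} applies with $\sigma=b_6$.
\qed

\begin{prop}\label{stab}
The monodromy group $\G$ contains $O'_f(L)$.
\end{prop}

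\proof
Extend isometries of $\La_z$ by the identity on $\La_z^\perp$. By Proposition
\ref{milnor} and Lemma \ref{phamgen}, $\G$ contains $O'(\La_6)$ and $O'(\La_7)$.
Write $\La=\La_6$. Both lattices are complements of $\ZZ e$ in $e^\perp$, so
$$
\La_7=\{x+\varphi(x)e\mid x\in\La\}
$$
for a linear form $\varphi:\La\to\ZZ$. Proposition \ref{tori} says that
$\varphi$ is onto. For each $v$ in a Pham basis of $\La$ the group $\G$ contains
$s_v$ and $s_{v+\varphi(v)e}$. By Lemma \ref{spread} it contains
$E(e,\varphi(v)h)$ for all $h\in\La$. The integers $\varphi(v)$ have greatest
common divisor one, so $\G$ contains $E(e,h)$ for all $h\in\La$.

Let $g\in O'_f(L)$. It fixes $e$ and preserves $e^\perp=\La\oplus\ZZ e$. As
$\La$ is unimodular, there are $g_0\in O(\La)$ and $h\in\La$ with
$gx=g_0x-(g_0x.h)e$ for all $x\in\La$. Then $E(e,-h)g$ preserves $\La$, hence
$\La^\perp$. It is the identity on $\La^\perp$, because an isometry of a
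nondegenerate plane which fixes a nonzero isotropic vector is trivial. Thus
$g=E(e,h)g_0$. It follows that $g_0\in O'(\La)$, and so $g\in\G$.
\qed

To pass from $X_\mu$ to an arbitrary surface we use, as does \cite{reg}, the
deformation classification in \cite{fm}: \emph{minimal elliptic surfaces of
positive Euler number with the same $p_g$, the same $q$ and the same
multiplicities of multiple fibres are connected by a chain of families of
elliptic fibrations.} Transport along such a chain preserves the fibre class.

\begin{thm}
Let $X$ be a minimal elliptic surface with $p_g>q=0$. Let $\G_X$ be generated by
the monodromies of all families containing $X$, and $\G_X^{\rm ell}$ by those of
the families all of whose members are elliptic surfaces. Then
$$
\G_X^{\rm ell}=\G_X=O'_k(L_X).
$$
\end{thm}

\proof
Monodromy fixes $k$. Every deformation of $X$ has first Betti number zero and is
therefore K\"ahler \cite[IV.3.1]{bhpv}. A K\"ahler class $\kappa$ gives the
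maximal positive subspace $(H^{2,0}\oplus H^{0,2})_\RR\oplus\RR\kappa$, oriented
by the complex structure of $H^{2,0}$ and by $\kappa$. This orientation does not
depend on $\kappa$, since the K\"ahler cone is convex. It is constant along a
path in a family, since $H^{2,0}$ varies continuously and $\kappa$ can locally
be chosen to do so \cite[Thm.~15]{ks}. Hence
$\G_X^{\rm ell}\subset\G_X\subset O'_k(L_X)$.

Conversely, connect $X$ to the surface $X_\mu$ with $d=p_g+1$ and the same
multiplicities, and glue the connecting families to the family of the first
section. Proposition \ref{stab} gives
\begin{equation}\label{low}
O'_f(L_X)\subset\G_X^{\rm ell}
\end{equation}
for the fibre class $f$ of any elliptic fibration of $X$. By the canonical
bundle formula $k=\big(d-2+\sum(1-1/m_i)\big)f$. If $k\neq0$, then $O'_k=O'_f$
and we are done.

Otherwise $X$ is a $K3$ surface. By the same gluing we may take it to be the
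Kummer surface of $C\times C$. The two projections give elliptic fibrations with
fibre classes $f,f'$. The curve $C\times\{0\}$ yields a smooth rational curve
which is a section of the first and lies in a fibre of the second. Its class is
a root $\sigma$ with $\sigma.f=1$ and $\sigma.f'=0$. By (\ref{low}) for $f$, the
group $\G_X^{\rm ell}$ contains all $E(f,h)$. By (\ref{low}) for $f'$, it
contains $s_\sigma$. Lemma \ref{gen} shows that it is $O'(L_X)=O'_k(L_X)$.
\qed

This proves the Main Theorem. When $k\neq0$, the proof shows moreover that the
whole monodromy group of $X_\mu$ is attained by a single family over a connected
manifold.

\begin{thebibliography}{99}
\small

\bibitem{agv} V.\,I.~Arnold, S.\,M.~Gusein-Zade, A.\,N.~Varchenko:
\emph{Singularities of differentiable maps II}, Birkh\"auser, 1988.

\bibitem{bhpv} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven:
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

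\bibitem{br} E.~Brieskorn: Beispiele zur Differentialtopologie von
Singularit\"aten, Invent.\ Math.\ 2 (1966).

\bibitem{eb} W.~Ebeling: \emph{The monodromy groups of isolated singularities of
complete intersections}, Lecture Notes in Math.\ 1293, Springer, 1987.

\bibitem{ei} M.~Eichler: \emph{Quadratische Formen und orthogonale Gruppen},
Springer, 1952.

\bibitem{fm} R.~Friedman, J.\,W.~Morgan: \emph{Smooth four-manifolds and complex
surfaces}, Springer, 1994.

\bibitem{ga} A.\,M.~Gabrielov: Intersection matrices for certain singularities,
Funct.\ Anal.\ Appl.\ 7 (1973).

\bibitem{ghs} V.~Gritsenko, K.~Hulek, G.\,K.~Sankaran: Abelianisation of
orthogonal groups and the fundamental group of modular varieties, J.~Algebra 322
(2009), arXiv:0810.1614.

\bibitem{ks} K.~Kodaira, D.\,C.~Spencer: On deformations of complex analytic
structures III, Ann.\ of Math.\ 71 (1960).

\bibitem{diff} M.~L\"onne: On the diffeomorphism groups of elliptic surfaces,
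Math.\ Ann.\ 310 (1998), arXiv:alg-geom/9507007.

\bibitem{reg} M.~L\"onne: Monodromy groups of regular elliptic surfaces,
arXiv:math/0006231.

\bibitem{irr} M.~L\"onne: Monodromy groups of irregular elliptic surfaces,
Compositio Math.\ 133 (2002), arXiv:math/0011049.

\bibitem{ph} F.~Pham: Formules de Picard--Lefschetz g\'en\'eralis\'ees et
ramification des int\'egrales, Bull.\ Soc.\ Math.\ France 93 (1965).

\bibitem{wa} C.\,T.\,C.~Wall: On the orthogonal groups of unimodular quadratic
forms II, J.~Reine Angew.\ Math.\ 213 (1963/64).

\end{thebibliography}

\end{document}
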